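\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\DEF#1{\textbf{\emph{#1}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{$k$-Means on the Line for All Values of $k$:\\
A Faster Algorithm and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the task of computing the optimal $k$-means cost of $n$ points on the line for all $k=1,\dots,n$. Dynamic programming does this in $O(n^2)$ time, and Gr{\o}nlund, Larsen, Mathiasen, Nielsen, Schneider and Song [arXiv:1701.07204] asked whether $n\polylog n$ time is enough. We show that it is not, unless the $(\min,+)$-convolution of sequences of length $N$ can be computed in $N^{3/2}\polylog N$ time. We also give an algorithm that takes $O(\rho n^{3/2}\log n)$ time, where $\rho$ is the largest number of points in an interval as long as a $1/n$ fraction of the diameter. Under the $(\min,+)$-convolution hypothesis, the exponent $3/2$ is optimal already for $\rho\le 2$, and the exponent $2$ is optimal for weighted points. For the underlying problem of shortest $k$-link paths in Monge graphs, we prove the corresponding lower bounds $\Omega(n^{3/2})$ and $\Omega(n^2)$ without any hypothesis.
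\end{abstract}

\section{Introduction}
Let $X$ be a sequence $x_1\le\dots\le x_n$ of real numbers with $x_1<x_n$. The \DEF{cost} of a cluster $C\subseteq X$ is $\sum_{x\in C}(x-\mu)^2$, where $\mu$ is the mean of $C$. For $1\le k\le n$, let $\opt(X,k)$ be the smallest total cost of a partition of $X$ into $k$ nonempty clusters. In the \DEF{weighted} version each point has a positive weight, which multiplies its term in the cost and is also used for the mean. Points are unweighted unless we say otherwise.

This paper is about the \DEF{all-$k$ problem}: given $X$, compute
\[
	\opt(X,1),\ \opt(X,2),\ \dots,\ \opt(X,n).
\]
One parameter of the input will be relevant. The \DEF{crowding} $\rho$ of $X$ is the largest number of points of $X$ in a closed interval of length $(x_n-x_1)/n$. Evenly spaced points have $\rho=1$. By a Chernoff bound, $n$ independent samples from a fixed Gaussian, or from a fixed distribution with bounded density and bounded support, have $\rho=O(\log n)$ with high probability.

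We will also work in a more general setting. A \DEF{Monge graph} has vertices $0,\dots,n$ and, for all $i<j$, a \DEF{link} $(i,j)$ of \DEF{length} $j-i$ and real \DEF{weight} $w(i,j)$, such that
\begin{equation}\label{eq:monge}
	w(a,c)+w(b,d)\le w(a,d)+w(b,c)\qquad\text{whenever } a<b<c<d.
\end{equation}
Each weight can be queried in constant time. Let $f(k)$ be the minimum weight of a path from $0$ to $n$ with exactly $k$ links. The all-$k$ problem now asks for $f(1),\dots,f(n)$. For $\beta\ge1$, the graph is \DEF{$\beta$-balanced} if, for every $k$, all links of all minimum-weight $k$-link paths from $0$ to $n$ have length at most $\beta n/k$.

\paragraph{Motivation.}
The number of clusters is seldom known in advance. A common way to choose it is to inspect the curve $k\mapsto\opt(X,k)$, which in quantization describes the trade-off between the size of the codebook and the error. The curve is also a compact index: once it is stored, an optimal clustering for any requested $k$ can be reported in $O(n)$ time~\cite{Gronlund}. Monge graphs model several other tasks, among them length-limited coding and the computation of extremal polygons~\cite{AST,Schieber}.

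\paragraph{Previous algorithms.}
Time bounds refer to the real RAM and to sorted input. Wu~\cite{Wu} observed that $k$-means on the line, with or without weights, is a $k$-link path problem in a Monge graph. Combining dynamic programming with the matrix searching of Aggarwal et al.~\cite{SMAWK}, he obtained $f(1),\dots,f(K)$ in $O(nK)$ time.

For a single value of $k$ there has been steady progress. Aggarwal, Schieber and Tokuyama~\cite{AST} used parametric search to get $O(n\sqrt{k\log n}+n\log n)$ time. Schieber~\cite{Schieber} improved this to $n2^{O(\sqrt{\log k\log\log n})}$ for $k=\Omega(\log n)$, and Wan~\cite{Wan} gave an algorithm that benefits from $k$ being close to $n$. Recently, Chi and Lian~\cite{ChiLian} obtained $O(n\log n)$ time.

These results do not speed up the all-$k$ problem. Gr{\o}nlund et al.~\cite{Gronlund} pose as an open problem whether the sequence of differences $\opt(X,k)-\opt(X,k+1)$ can be computed in $n\polylog n$ time. Since $\opt(X,n)=0$, this is the all-$k$ problem. The best bound they report is $O(n^2)$, and we are not aware of a later improvement or of a superlinear lower bound.

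\paragraph{Our contribution.}
We solve the all-$k$ problem in $O(\beta n^{3/2}\log n)$ time for $\beta$-balanced Monge graphs, and in $O(\rho n^{3/2}\log n)$ time for $k$-means with crowding $\rho$. For the random samples mentioned above, this gives $O(n^{3/2}\log^2 n)$ time.

The algorithm follows the plan that Cabello~\cite{Cabello} used for $k$-center along a Pareto front, which in turn builds on Chan~\cite{Chan} and Nielsen~\cite{Nielsen}. The input is split into groups and the work on each group is done once. Then one advances step by step, paying one search per group in each step, and the large object underlying the problem is never built. In~\cite{Cabello} that object is the skyline. Here it is the sequence of optimal clusterings, which has quadratic size. We move from $k$ to $k+1$ knowing only how the optimal path passes between the groups. Preprocessing subpaths to get sublinear steps also appears in the work of Frederickson and Zhou~\cite{FZ}. Tables of distances between the boundaries of a piece are a standard device~\cite{AALM,FR}.

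We then show that the exponent is the right one. The \DEF{$(\min,+)$-convolution} of integer sequences $a_0,\dots,a_{N-1}$ and $b_0,\dots,b_{N-1}$ with entries in $[0,U]$ is the sequence $c_\ell=\min_{i+j=\ell}(a_i+b_j)$. The $(\min,+)$-convolution hypothesis~\cite{Cygan,KPS} states that it cannot be computed in $O(N^{2-\delta}\polylog U)$ time for any $\delta>0$. We reduce the convolution to $O(\sqrt N)$ all-$k$ problems on $O(N)$ points of crowding at most $2$. This answers the question of Gr{\o}nlund et al.\ in the negative, under an assumption much weaker than the hypothesis: a near-linear algorithm would compute the convolution in $N^{3/2}\polylog N$ time for polynomially bounded $U$. For weighted points we reduce the convolution to a single all-$k$ problem of linear size.

Finally, we count queries to the weights of a Monge graph. Every algorithm, even a randomized one, needs $\Omega(n^{3/2})$ queries for $2$-balanced graphs and $\Omega(n^2)$ queries in general. Thus our algorithm is optimal up to a logarithmic factor for constant $\beta\ge 2$, and some assumption like balance is unavoidable.

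One case remains undetermined. For unweighted points with arbitrary crowding we rule out, conditionally, the exponents below $3/2$, but we do not improve the upper bound $O(n^2)$.

\paragraph{Organization of the paper.}
Section~\ref{sec:tools} collects the properties of Monge graphs that we need, and Section~\ref{sec:algorithm} describes the algorithm. The reductions from $(\min,+)$-convolution are in Section~\ref{sec:kmeans}, and the query lower bounds are in Section~\ref{sec:queries}. Section~\ref{sec:discussion} lists some open questions.

\section{Basic tools}
\label{sec:tools}
The material in this section is essentially known~\cite{SMAWK,AST,BDDG,Wan}. We give proofs because the treatment of ties matters later.

There is always an optimal clustering that consists of runs of consecutive points. We associate with $X$ the graph where $w(i,j)$ is the cost of $\{x_{i+1},\dots,x_j\}$, so that $f(k)=\opt(X,k)$. This graph satisfies~\eqref{eq:monge}; see~\cite{Wu,Gronlund}. With $S_j=x_1+\dots+x_j$ we have
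\begin{equation}\label{eq:cost}
	w(i,j)=\sum_{\ell=i+1}^{j}x_\ell^2-\frac{(S_j-S_i)^2}{j-i},
\end{equation}
and prefix sums give each weight in constant time.

Consider now any Monge graph. We write $w(P)$ for the weight of a path $P$. Let $f_{u,v}(j)$ be the minimum weight of a $j$-link path from $u$ to $v$, or $\infty$ if there is no such path. A path is \DEF{optimal} if it has minimum weight among the paths with the same endpoints and the same number of links. Subpaths of optimal paths are optimal. For paths $P=(p_0,\dots,p_j)$ and $Q=(q_0,\dots,q_j)$, let $P\wedge Q$ and $P\vee Q$ be the paths with vertices $\min\{p_i,q_i\}$ and $\max\{p_i,q_i\}$, respectively.

\begin{lemma}\label{le:exchange}
	If $P$ and $Q$ have the same number of links, then $w(P\wedge Q)+w(P\vee Q)\le w(P)+w(Q)$.
\end{lemma}
\begin{proof}
	Compare the $i$th links. If $p_{i-1}<q_{i-1}<q_i<p_i$, the new links are $(p_{i-1},q_i)$ and $(q_{i-1},p_i)$, and~\eqref{eq:monge} applies. The same happens with the roles of $P$ and $Q$ exchanged. In every other case the two new links are the two old ones.
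\end{proof}

For the rest of this section and in Section~\ref{sec:algorithm} we break ties by replacing $w(i,j)$ with the pair $(w(i,j),j)$. Pairs are added componentwise and compared lexicographically. This preserves~\eqref{eq:monge} and balance, and the original values are the first components. It also makes optimal paths \emph{unique}. Indeed, suppose that $P\ne Q$ are both optimal, with the same endpoints and number of links. By Lemma~\ref{le:exchange}, $P\wedge Q$ is also optimal. However, its vertices have a smaller sum than those of $P$ or those of $Q$, a contradiction. We denote by $P_k$ the optimal $k$-link path from $0$ to $n$.

\begin{lemma}\label{le:interleave}
	Let $k\le k'$, $P_k=(p_0,\dots,p_k)$ and $P_{k'}=(q_0,\dots,q_{k'})$.
	\begin{itemize}
		\item[(i)] For $0\le i\le k$ we have $q_i\le p_i\le q_{i+k'-k}$.
		\item[(ii)] If $q_a\le p_c\le p_d\le q_b$, then $d-c\le b-a$.
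	\end{itemize}
\end{lemma}
\begin{proof}
	Let $R$ and $R'$ be optimal paths with the same number of links, and assume that $R$ starts no earlier and ends no earlier than $R'$. Then $R\vee R'$ has the endpoints of $R$, and $R\wedge R'$ has those of $R'$. By Lemma~\ref{le:exchange} both are optimal, and hence $R\vee R'=R$. That is, each vertex of $R$ is at least the corresponding vertex of $R'$.

	For (i), apply this to $P_k$ and the first $k$ links of $P_{k'}$, and then to the last $k$ links of $P_{k'}$ and $P_k$.

	For (ii), note that $q_a\le p_c\le q_{c+k'-k}$ implies $a+k-c\le k'$. We can thus compare $(p_c,\dots,p_k)$ with $(q_a,\dots,q_{a+k-c})$. Since $p_k=n$, we obtain $q_{a+d-c}\le p_d\le q_b$.
\end{proof}

\begin{lemma}\label{le:search}
	Let $A$ and $B$ be sorted sets of vertices, let $j\ge1$, and let a value $T(u)$, possibly $\infty$, be given for each $u\in A$. Assume that $f_{u,v}(j)$ is available in constant time for $u\in A$ and $v\in B$. In $O(|A|+|B|)$ time we can compute $\min_{u\in A}\bigl(T(u)+f_{u,v}(j)\bigr)$, and a minimizer, for all $v\in B$.
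\end{lemma}
\begin{proof}
	Aggarwal et al.~\cite{SMAWK} find all column minima, in time linear in the number of rows and columns, for any matrix $M$ such that
	\[
		M[u,v]+M[u',v']\le M[u,v']+M[u',v]\qquad\text{for all $u<u'$ and $v<v'$.}
	\]
	Discard the rows with $T(u)=\infty$. Put $M[u,v]=(0,\,T(u)+f_{u,v}(j))$ if $v-u\ge j$, and $M[u,v]=((j-v+u)^2,\,0)$ otherwise, and compare entries lexicographically.

	If $v-u'\ge j$, then the four entries are of the first kind. The inequality follows from Lemma~\ref{le:exchange}, applied to the optimal $j$-link paths from $u$ to $v'$ and from $u'$ to $v$. If $v-u'<j$, the inequality is strict in the first component, because $\ell\mapsto\max\{0,j-\ell\}^2$ is convex and is not linear on $[v-u',v'-u]$. A column whose minimum has a positive first component gets the answer $\infty$.
\end{proof}

In particular, let $I$ be an interval of vertices and let $u\in I$. Using Lemma~\ref{le:search} with single links, we obtain the values $f_{u,v}(j+1)$, $v\in I$, from the values $f_{u,v}(j)$, $v\in I$, in $O(|I|)$ time. We call this one \DEF{round} of dynamic programming. We keep the minimizers, so that each optimal path can be recovered in time proportional to its number of links. With $K$ rounds from the vertex $0$ we get $f(1),\dots,f(K)$ and $P_K$ in $O(nK)$ time.

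\section{Computing the optimal costs without the optimal paths}
\label{sec:algorithm}
In this section the graph is $\beta$-balanced and $\beta$ is known. The algorithm works in stages. A stage starts from $P_K$, for some $K$ with $\beta\sqrt n\le K<n$, and advances to $K'=\min\{2K,n\}$. We first describe one step of a stage and then bound the total work.

\subsection{From $k$ to $k+1$}
Set
\[
	W=\lfloor \beta n/K\rfloor,\qquad \kappa=\lceil\sqrt n\,\rceil,\qquad t=\lfloor n/\kappa\rfloor.
\]
Then $1\le W\le\kappa$, and for $k\ge K$ all links of $P_k$ have length at most $W$. We define the \DEF{ports}
\[
	A_0=\{0\},\qquad A_g=\{g\kappa-W+1,\dots,g\kappa\}\quad\text{for }0<g<t,\qquad A_t=\{n\}.
\]
They are pairwise disjoint and appear in this order. A link that jumps over a port has length at least $W+1$, and therefore $P_k$ visits every port when $k\ge K$. For $g=1,\dots,t$, the \DEF{group} $I_g$ is the interval of vertices from $\min A_{g-1}$ to $\max A_g$. It has $O(\kappa)$ vertices.

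A \DEF{trace} of $P_k=(p_0,\dots,p_k)$ is a sequence of indices $0=i_0<i_1<\dots<i_t=k$ such that $p_{i_g}\in A_g$ for all $g$. The trace is all that we need to know about $P_k$ to make the next step.

\begin{lemma}\label{le:trace}
	Let $K\le k<n$ and let $i_0,\dots,i_t$ be a trace of $P_k$. Then $P_{k+1}$ has a trace $i'_0,\dots,i'_t$ with $i'_g\in\{i_g,i_g+1\}$ for all $g$.
\end{lemma}
\begin{proof}
	Write $P_{k+1}=(q_0,\dots,q_{k+1})$, and take $i'_0=0$ and $i'_t=k+1$. For $0<g<t$, Lemma~\ref{le:interleave}(i) gives $q_{i_g}\le p_{i_g}\le q_{i_g+1}$. If neither $q_{i_g}$ nor $q_{i_g+1}$ were in $A_g$, the link between them would jump over $A_g$. Hence one of them is in $A_g$, and we let $i'_g$ be its index. The indices increase because the ports do.
\end{proof}

For each group $I_g$ and each $u\in A_{g-1}$ we run dynamic programming from $u$ inside $I_g$, and we store the results of all rounds. We say that the group has \DEF{depth} $J$ if $f_{u,v}(j)$ is stored for all $u\in A_{g-1}$, $v\in I_g$ and $j\le J$. Increasing the depth of one group by one takes $O(W\kappa)$ time.

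\begin{lemma}\label{le:step}
	Let $K\le k<n$. Assume that we have a trace $i_0,\dots,i_t$ of $P_k$, and that each group $I_g$ has depth at least $i_g-i_{g-1}+1$. In $O(tW)$ time we can compute $f(k+1)$, a trace of $P_{k+1}$, and the vertices of $P_{k+1}$ at the indices of this trace.
\end{lemma}
\begin{proof}
	Set $T_0(0,0)=0$ and $T_0(0,1)=\infty$. For $g=1,\dots,t$, $v\in A_g$ and $e\in\{0,1\}$, define
	\begin{equation}\label{eq:step}
		T_g(v,e)=\min_{e'\in\{0,1\}}\ \min_{u\in A_{g-1}}\Bigl(T_{g-1}(u,e')+f_{u,v}(i_g+e-i_{g-1}-e')\Bigr).
	\end{equation}
	Terms with zero links are infinite and are skipped. For fixed $e$ and $e'$ the number of links does not depend on $u$ or $v$, and it does not exceed the depth of $I_g$. Thus $T_g$ is obtained from $T_{g-1}$ in $O(W)$ time with at most four applications of Lemma~\ref{le:search}.

	Each finite value $T_g(v,e)$ is the weight of a path from $0$ to $v$ with $i_g+e$ links. Hence $T_t(n,1)\ge f(k+1)$. By Lemma~\ref{le:trace}, $P_{k+1}$ is one of the paths considered in~\eqref{eq:step}, and we have equality. Since $P_{k+1}$ is unique, following the minimizers back from $T_t(n,1)$ gives a trace of $P_{k+1}$ and the corresponding vertices.
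\end{proof}

\subsection{All values of $k$}
A stage repeats the step of Lemma~\ref{le:step} and deepens a group only when this is required. The procedure {\sc MarchStage} is given in Figure~\ref{fig:stage}. The point to check is that the depths remain small in total, although links may move between groups as $k$ grows.

\begin{figure}
\centering
\fbox{\parbox{0.92\linewidth}{
	\textbf{Algorithm} {\sc MarchStage}\\
	\textbf{Input:} A $\beta$-balanced Monge graph, an integer $K$ with $\beta\sqrt n\le K<n$, and $P_K$.\\
	\textbf{Output:} $f(K+1),\dots,f(K')$ and $P_{K'}$, where $K'=\min\{2K,n\}$.
	\begin{enumerate}
		\item Define the ports $A_0,\dots,A_t$ and the groups $I_1,\dots,I_t$, all with depth $0$.
		\item Scan $P_K$ to find a trace $i_0,\dots,i_t$.
		\item For $k=K,\dots,K'-1$:
		\begin{enumerate}
			\item for each $g$, deepen $I_g$ until its depth is at least $i_g-i_{g-1}+1$;
			\item evaluate~\eqref{eq:step} for $g=1,\dots,t$ and report $f(k+1)=T_t(n,1)$;
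			\item replace $i_0,\dots,i_t$ with the resulting trace of $P_{k+1}$.
		\end{enumerate}
		\item Recover $P_{K'}$ from the minimizers stored in the groups.
	\end{enumerate}}}
\caption{One stage of the algorithm. Only the first and the last path are constructed.}
\label{fig:stage}
\end{figure}

\begin{lemma}\label{le:stage}
	{\sc MarchStage} is correct and takes $O(\beta n^{3/2})$ time.
\end{lemma}
\begin{proof}
	Correctness follows from Lemma~\ref{le:step} by induction on $k$.

	To bound the depths, write $P_{K'}=(q_0,\dots,q_{K'})$. Fix $g$, let $q_a$ be the last vertex of $P_{K'}$ with $q_a\le\min I_g$, and let $q_b$ be the first one with $q_b\ge\max I_g$. Put $\nu_g=b-a$. For $K\le k\le K'$ and any trace of $P_k$, the vertices with indices $i_{g-1}$ and $i_g$ lie in $I_g$. Lemma~\ref{le:interleave}(ii) gives $i_g-i_{g-1}\le\nu_g$. Therefore the depth of $I_g$ never exceeds $\nu_g+1$.

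	The vertices $q_{a+1},\dots,q_{b-1}$ lie in $I_g$, and each vertex of the graph is in at most two groups. It follows that
	\[
		\sum_{g=1}^t(\nu_g+1)\le 2(K'+1)+2t=O(K),
	\]
	where we used $t\le\sqrt n\le K$. All the deepening thus takes $O(KW\kappa)$ time. The at most $K$ steps take $O(KWt)$ time, and lines 1, 2 and 4 take $O(n)$ time. Since $KW\le\beta n$ and $\kappa,t=O(\sqrt n)$, the bound follows.
\end{proof}

\begin{theorem}\label{thm:monge}
	Given $\beta\ge1$ and a $\beta$-balanced Monge graph on $0,\dots,n$, we can compute $f(1),\dots,f(n)$ deterministically in $O(\beta n^{3/2}\log n)$ time.
\end{theorem}
\begin{proof}
	Let $K_0=\min\{n,\lceil\beta\sqrt n\,\rceil\}$. With $K_0$ rounds of dynamic programming we obtain $f(1),\dots,f(K_0)$ and $P_{K_0}$ in $O(\beta n^{3/2})$ time. Then we run {\sc MarchStage} for $K=K_0,2K_0,4K_0,\dots$, as long as $K<n$. There are $O(\log n)$ stages, and Lemma~\ref{le:stage} bounds each of them.
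\end{proof}

It remains to relate balance to the geometry of the points.

\begin{lemma}\label{le:balanced}
	If $X$ has crowding $\rho$, then its Monge graph is $48\rho$-balanced.
\end{lemma}
\begin{proof}
	Let $D=x_n-x_1$. Consider a partition of $X$ into $k$ runs that has minimum cost, and let $C$ be one of its clusters, with $m$ points. If $k<6$ or $m<4\rho$, then $m\le48\rho n/k$ is clear. Assume that $k\ge6$ and $m\ge4\rho$. We compare the price of merging two other clusters with the gain of splitting $C$.

	The other clusters contain at least $(k-3)/2\ge k/4$ disjoint pairs of adjacent clusters. The unions of these pairs have at most $n$ points and diameter at most $D$ in total. Hence, for one of the pairs, the number of points divided by $n$ plus the diameter divided by $D$ is at most $8/k$. Merging this pair increases the cost by at most $(8n/k)(8D/k)^2=512\,nD^2/k^3$.

	Split $C$ into its first $h=\lfloor m/2\rfloor\ge m/3$ points and the rest, and let $\mu_1$ and $\mu_2$ be the means of the two parts. The definition of $\rho$ gives $x_{i+\rho}-x_i>D/n$ for all $i$. Matching the $i$th point of $C$ with the $(i+h)$th, for $1\le i\le h$, we get
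	\[
		\mu_2-\mu_1\ge\Bigl\lfloor\frac h\rho\Bigr\rfloor\frac Dn\ge\frac{mD}{6\rho n}.
	\]
	The split therefore decreases the cost by
	\[
		\frac{h(m-h)}m(\mu_2-\mu_1)^2\ge\frac{m^3D^2}{216\,\rho^2n^2}.
	\]
	Making both changes gives another partition into $k$ runs, so the gain is at most the price. This yields $m\le48\rho^{2/3}n/k$.
\end{proof}

The crowding of a sorted sequence is found with one scan. Theorem~\ref{thm:monge} and Lemma~\ref{le:balanced} give the main algorithmic result.

\begin{theorem}\label{thm:kmeans}
	For $n$ points on the line with crowding $\rho$, we can compute $\opt(X,k)$ for all $k=1,\dots,n$ deterministically in $O(\rho n^{3/2}\log n)$ time.
\end{theorem}

\section{Lower bounds for $k$-means}
\label{sec:kmeans}
We now encode $(\min,+)$-convolutions as all-$k$ problems. In both reductions, each relevant value of $k$ has many clusterings of essentially equal cost. A small perturbation of the points breaks the tie, and the winner reveals one entry of the convolution. We assume $U\ge1$ and $N\ge2$.

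\subsection{Unweighted points}
Let $h$ be a positive integer and set
\[
	Z=128h^2,\qquad n=5Z.
\]
For each integer $d$ with $h\le d<2h$ we set $L=4d$, and we let $k_d$ be the integer such that $r=n-k_dL$ satisfies $L+3\le r\le2L+2$. Since $4\le L\le8h-4$, we have $r<16h$ and $k_d\ge78h$. In particular $\lfloor n/k_d\rfloor=L$.

Once $d$ is fixed, a link is \DEF{short} if it has length $L$ and \DEF{long} if it has length $L+1$. A path from $0$ to $n$ is \DEF{even} if it has $k_d$ links, all of them short or long. An even path has exactly $r$ long links, which may come in any order. The next lemma says that three of them can be placed freely in the middle, with the others pushed to the two ends.

\begin{lemma}\label{le:placement}
	For each vertex $u$ with $Z\le u\le4Z-3(L+1)$, there is an even path that has three consecutive long links starting at $u$, and whose other long links have no endpoint in $[Z,4Z]$.
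\end{lemma}
\begin{proof}
	Let $r_1=u\bmod L$ and $r_2=r-3-r_1$. Then $0\le r_1<L$ and $0<r_2<2L$, so $r_1(L+1)$ and $r_2(L+1)$ are both smaller than $Z$. Start with $r_1$ long links. This reaches a vertex smaller than $Z$ that is congruent to $u$ modulo $L$, and we continue with short links to $u$. Take three long links. The vertex reached is at most $4Z$, and it is congruent to $r_1+3$ modulo $L$. The vertex $n-r_2(L+1)>4Z$ has the same residue, so we can get there with short links and finish with $r_2$ long links. The path has $r$ long links and total length $n=k_dL+r$. Hence it has $k_d$ links.
\end{proof}

Perturbing evenly spaced points lets us put costs on the vertices of even paths. Let $\eta_0,\dots,\eta_n$ be integers in $[0,E]$, where $E\ge1$ and $\eta_0=\eta_n=0$. For a path $P=(p_0,\dots,p_k)$ from $0$ to $n$, define
\[
	\Phi(P)=\sum_{i=1}^{k-1}\eta_{p_i}\,(p_{i+1}-p_{i-1}).
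\]

\begin{lemma}\label{le:perturb}
	Let $\eps=1/(8nE^2)$, and let $X$ consist of the points $x_\ell=\ell+\eps(\eta_\ell-\eta_{\ell-1})$ for $1\le\ell\le n$. Then $X$ has crowding at most $2$. After $O(n)$ preprocessing time, the minimum of $\Phi$ over the even paths for $d$ can be obtained from $\opt(X,k_d)$ with $O(1)$ arithmetic operations and one rounding.
\end{lemma}
\begin{proof}
	We have $|x_\ell-\ell|\le1/8$. Thus the points are sorted, $(x_n-x_1)/n<1$, and any three points span more than $1$. This gives the bound on the crowding.

	The prefix sums are $S_j=j(j+1)/2+\eps\eta_j$. For a link $(i,j)$ of length $\lambda$, equation~\eqref{eq:cost} becomes
	\[
		w(i,j)=\sum_{\ell=i+1}^{j}(x_\ell^2-\ell^2)+\frac{\lambda^3-\lambda}{12}-\eps(i+j+1)(\eta_j-\eta_i)-\eps^2\frac{(\eta_j-\eta_i)^2}{\lambda}.
	\]
	Add this over the links of a path $P$ from $0$ to $n$, and collect the terms that are linear in $\eps$ by vertex. We get
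	\[
		w(P)=C+\Psi(P)+\eps\Phi(P)-\eps^2\Theta(P).
	\]
	Here $C=\sum_{\ell=1}^n(x_\ell^2-\ell^2)$ does not depend on $P$, the term $\Psi(P)$ is the sum of $(\lambda^3-\lambda)/12$ over the lengths of the links, and $0\le\Theta(P)\le nE^2$. Moreover, $0\le\Phi(P)\le2nE$. Consequently,
	\[
		0\le\eps\Phi(P)\le1/4\qquad\text{and}\qquad0\le\eps^2\Theta(P)\le\eps/8.
	\]

	The function $(\lambda^3-\lambda)/12$ is strictly convex for $\lambda\ge1$, and at integers its values are multiples of $1/2$. Among the paths with $k_d$ links, the even ones therefore share the minimum value $\Psi_d$ of $\Psi$, and all others have $\Psi\ge\Psi_d+1/2$. It follows that the minimum weight is attained by an even path. If $\Phi^*$ is the minimum of $\Phi$ over the even paths, then
	\[
		\Phi^*-\tfrac18\le\frac{\opt(X,k_d)-C-\Psi_d}{\eps}\le\Phi^*.
	\]
	The value $\Psi_d$ is explicit and $\Phi^*$ is an integer, so rounding gives $\Phi^*$.
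\end{proof}

Because $L$ is a multiple of $4$, a short link preserves the residue of the vertex modulo $4$, while a long link increases it by one. We use the residue to force each path to read one entry from each of two sequences.

\begin{lemma}\label{le:shifts}
	Let $a'_i$ and $b'_i$, for $0\le i<32h^2$, be integers in $[0,U']$, where $U'\ge1$. The $h$ values
	\[
		\gamma_d=\min\{a'_i+b'_{i+d}\mid 0\le i<32h^2-d\},\qquad h\le d<2h,
	\]
	can be computed by solving one all-$k$ problem on $n=640h^2$ points of crowding at most $2$, with $O(n+h\log(nU'))$ additional time.
\end{lemma}
\begin{proof}
	Let $M=6U'$. We define $\eta_v$ according to the position of $v$ and its residue modulo $4$:
	\[
	\begin{array}{l|cccc}
		 & v\equiv0 & v\equiv1 & v\equiv2 & v\equiv3\\ \hline
		Z\le v<2Z & 0 & 3M & 3M & 3M\\
		2Z\le v<3Z & 0 & M+a'_i & M+b'_i & 0\\
		3Z\le v<4Z & 3M & 3M & 3M & 0
	\end{array}
	\]
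	In the middle row $i=\lfloor(v-2Z)/4\rfloor$. All other vertices have $\eta_v=0$. We use Lemma~\ref{le:perturb} with $E=3M$. It suffices to show that, for each $d$, the minimum of $\Phi$ over the even paths is $2(L+1)(2M+\gamma_d)$. Each rounding can be done by binary search in $O(\log(nU'))$ time.

	Fix $i$ with $0\le i<32h^2-d$ and let $v=2Z+4i+1$. Then $v+L+1=2Z+4(i+d)+2<3Z$. Take the path of Lemma~\ref{le:placement} for $u=v-L-1$. Inside $[Z,4Z]$, its vertices up to $u$ have residue $0$ and are smaller than $3Z$. Next come $v$ and $v+L+1$. The later vertices have residue $3$ and are larger than $2Z$. Only $v$ and $v+L+1$ contribute to $\Phi$, and each of them is between two long links. For this path,
	\begin{equation}\label{eq:good}
		\Phi=2(L+1)(2M+a'_i+b'_{i+d}).
	\end{equation}
	Since $L\ge4$, this is at most $4(L+1)(M+U')\le35LU'<6LM$.

	Conversely, consider an even path with $\Phi<6LM$. Each of its inner vertices $v$ contributes at least $2L\eta_v$. Hence the path has no vertex with $\eta_v=3M$, and it has at most two vertices with $\eta_v\ge M$. It visits both $[Z,2Z)$ and $[3Z,4Z)$, because $L+1\le Z$. Its last vertex in the first interval has residue $0$, and its first vertex in the second interval has residue $3$. The vertices in between lie in $[2Z,3Z)$, and each link increases the residue by $0$ or $1$. Thus residues $1$ and $2$ both occur there, and each occurs exactly once. The sequence of residues is therefore $0,\dots,0,1,2,3,\dots,3$, and $\Phi$ has the form~\eqref{eq:good} for some admissible $i$.
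\end{proof}

\begin{theorem}\label{thm:unweighted}
	The $(\min,+)$-convolution of two sequences of length $N$ with entries in $[0,U]$ can be computed by solving $O(\sqrt N)$ all-$k$ problems, each on $O(N)$ unweighted points of crowding at most $2$, with $O(N^{3/2}+N\log U)$ additional time.
\end{theorem}
\begin{proof}
	Let $h=\lceil\sqrt N\,\rceil$, and split the indices $0,\dots,2N-2$ of the output into $O(\sqrt N)$ blocks of at most $h$ consecutive indices. For the block starting at $\ell_0$, set
	\[
		a'_i=a_{N-1-i},\qquad b'_i=b_{i-h+\ell_0-N+1}\qquad(0\le i<32h^2),
	\]
	where entries with an index out of range are replaced by $U'=2U+1$. For $0\le s<h$ we have $b'_{i+h+s}=b_{\ell_0+s-(N-1-i)}$. Each $i<N$ is admissible in the definition of $\gamma_{h+s}$, and a sum that uses a replaced entry exceeds every sum that does not. Therefore $\gamma_{h+s}=c_{\ell_0+s}$ whenever $\ell_0+s\le2N-2$. We apply Lemma~\ref{le:shifts} once per block.
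\end{proof}

Thus an $O(n^{3/2-\delta})$-time algorithm for the all-$k$ problem, with $0<\delta\le1/2$, computes the convolution in $O(N^{2-\delta}+N\log U)$ time. An $n\polylog n$-time algorithm computes it in $N^{3/2}\polylog N+O(N\log U)$ time. After scaling by $1/\eps$, the points are integers with $O(\log(NU))$ bits, so the reduction is also valid on a word RAM. It reads only values $\opt(X,k)$ with $k\le160h=O(\sqrt n)$. Under the hypothesis, Wu's bound $O(nK)$ is therefore essentially optimal for $K=\Theta(\sqrt n)$.

\subsection{Weighted points}
With weights, a single instance can produce the whole convolution. We use a chain of increasingly heavy points on each side of the origin. Increasing $k$ by two detaches one more point from each chain, and this moves two cluster means by a controlled amount.

\begin{theorem}\label{thm:weighted}
	On the real RAM, the $(\min,+)$-convolution of two sequences of length $N$ with entries in $[0,U]$ can be computed by solving one all-$k$ problem on $O(N)$ weighted points, with $O(N\log(2U))$ additional time.
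\end{theorem}
\begin{proof}
	Let $s=N-1$, $V=4U$, $\Lambda=C_0sU$ and $H=\Lambda^{2s+2}$, where $C_0\ge20$ is a sufficiently large constant. We place a point of weight $H$ at the origin. To its right we place
	\begin{itemize}
		\item \DEF{light} points of weight $1$ at $1+\theta_\ell/H$, for $1\le\ell\le s$, where $\theta_\ell=\ell-\frac12+\frac{b_\ell-b_{\ell-1}}{4V}$;
		\item \DEF{heavy} points of weight $H^2\Lambda^{i+1}$ at $z_i=2+i/H$, for $0\le i\le2s$.
	\end{itemize}
	To the left of the origin we place the mirror image of this construction, with $a$ in place of $b$. The values $\theta_\ell$ increase, lie in $(0,s)$, and satisfy
	\begin{equation}\label{eq:theta}
		4\sum_{\ell\le y}\theta_\ell=2y^2+\frac{b_y-b_0}V\qquad(0\le y\le s).
	\end{equation}

	Fix $j\in\{0,\dots,2s\}$ and let $k=4s-2j+3$. We call the origin and the points $\pm z_i$ with $i\ge j$ the \DEF{anchors}; there are $k$ of them. Using the anchors as centers shows that
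	\[
		\opt(X,k)\le2\sum_{i<j}\Lambda^{i+1}(j-i)^2+4s\le4\Lambda^j+4s<\Lambda^{j+1}/2.
	\]
	A cluster containing two points at distance $\Delta$, both of weight at least $\omega$, has cost at least $\omega\Delta^2/2$. This is at least $\Lambda^{j+1}/2$ for two heavy anchors, and at least $2H>\Lambda^{j+1}/2$ for the origin and any heavy point. Hence, in an optimal partition into runs, each cluster has exactly one anchor and the cluster of the origin has no heavy point.

	Such a partition is determined by two numbers $x,y\in\{0,\dots,s\}$. The origin takes the $x$ nearest light points on the left and the $y$ nearest on the right. The remaining light points on the right join $\{z_0,\dots,z_j\}$, and similarly on the left. The points $\pm z_i$ with $i>j$ are singletons.

	We estimate the cost of this partition. Adding $m$ points of unit weight to a cluster of total weight $\omega$ and mean $\mu$ increases its cost by
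	\[
		\sum(p-\mu)^2-\frac{\bigl(\sum(p-\mu)\bigr)^2}{\omega+m},
	\]
	where the sums run over the added points $p$. For the cluster of the origin, a light point with parameter $\theta$ contributes $1+2\theta/H+O(s^2/H^2)$ to the first sum, and the subtracted term is $(y-x)^2/H+O(s^3/H^2)$. The set $\{z_0,\dots,z_j\}$ has weight at least $H^2$ and mean $z_j-O(1/(H\Lambda))$. For its cluster, a light point contributes $1+2(j-\theta)/H+O(1/(H\Lambda))$, and the subtracted term is $O(s^2/H^2)$. Since $H\ge s^2\Lambda$, all errors together are $O(s/(H\Lambda))$.

	Let $G_j$ be twice the cost of $\{z_0,\dots,z_j\}$ plus the sum of $1+2(j-\theta)/H$ over all $2s$ light points. Moving a light point to the cluster of the origin changes its term by $(4\theta-2j)/H$. By~\eqref{eq:theta} and the identity $2x^2+2y^2-(y-x)^2=(x+y)^2$, the cost of the partition is
	\[
		G_j+\frac1H\Bigl((x+y-j)^2-j^2+\frac{a_x+b_y-a_0-b_0}V+O\bigl(s/\Lambda\bigr)\Bigr).
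	\]
	Because $0\le(a_x+b_y)/V\le1/2$, the minimum of $(x+y-j)^2+(a_x+b_y)/V$ is attained with $x+y=j$ and equals $c_j/V$. Therefore
	\[
		V\bigl(H(\opt(X,k)-G_j)+j^2\bigr)+a_0+b_0=c_j+O(sV/\Lambda).
	\]
	For large $C_0$ the error is smaller than $1/2$, and a binary search in $[0,2U]$ gives $c_j$. The points and all values $G_j$ are computed with $O(s)$ arithmetic operations, using prefix sums.
\end{proof}

Under the hypothesis, taken for the real RAM, no algorithm for weighted points runs in $O(n^{2-\delta})$ time. In contrast to Theorem~\ref{thm:unweighted}, this reduction uses numbers with $\Theta(N\log(NU))$ bits, and it makes no claim about the word RAM.

\section{Lower bounds for Monge graphs}
\label{sec:queries}
In this section we count only queries to $w$, and computation is free. An algorithm may be randomized, and on each admissible input it must return $f(1),\dots,f(n)$ with probability at least $2/3$. We do not use the tie-breaking of Section~\ref{sec:tools}.

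Fix a class of Monge graphs and a graph $G$ in it. A link of $G$ is \DEF{critical} if it lies on a minimum-weight $k$-link path from $0$ to $n$, for some $k$, and decreasing its weight by $1$ gives a graph that is still in the class.

\begin{lemma}\label{le:critical}
	If $G$ has $m$ critical links, then every algorithm for the class makes at least $m/3$ queries on $G$ in expectation.
\end{lemma}
\begin{proof}
	Decreasing the weight of a critical link changes the correct output. The output that is correct for $G$ is thus returned with probability at least $2/3$ on $G$, and with probability at most $1/3$ on the modified graph. With the same random choices, the two executions agree unless the link is queried. Hence each critical link is queried on $G$ with probability at least $1/3$.
\end{proof}

\begin{theorem}\label{thm:querybalanced}
	For infinitely many $n$, the all-$k$ problem on $2$-balanced Monge graphs requires $\Omega(n^{3/2})$ queries in expectation.
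\end{theorem}
\begin{proof}
	Let $n=640h^2$ and $w(i,j)=(j-i)^2$. The two sides of~\eqref{eq:monge} differ by $2(b-a)(d-c)\ge2$, so decreasing one weight by $1$ preserves the inequality. For each $k$, the minimum-weight paths are those whose links have length $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, and any other $k$-link path is heavier by at least $2$. As $\lceil n/k\rceil\le2n/k$, the graph is $2$-balanced, and it remains so after one weight is decreased by $1$.

	By Lemma~\ref{le:placement}, the link $(u,u+4d+1)$ lies on an even path whenever $Z\le u\le3Z$ and $h\le d<2h$. This gives at least $2Zh=256h^3$ critical links, and Lemma~\ref{le:critical} applies.
\end{proof}

\begin{theorem}\label{thm:querygeneral}
	For infinitely many $n$, the all-$k$ problem on Monge graphs requires $\Omega(n^2)$ queries in expectation.
\end{theorem}
\begin{proof}
	Let $n=4s+1$ and $R=100s^2$. Split the vertices $1,\dots,4s$ into four consecutive blocks $B_1,\dots,B_4$ of size $s$. Within each block, give the vertices the ranks $0,\dots,s-1$ from left to right. A vertex of rank $z$ has price
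	\[
		R(z+1)\ \text{ in }B_1,\quad R^2+z^2\ \text{ in }B_2,\quad R^2+z^2-2(s-1)z\ \text{ in }B_3,\quad R(s-z)\ \text{ in }B_4,
	\]
	and the vertex $n$ has price $0$. For a link $(i,j)$, let $\sigma_g$ be the number of vertices of $B_g$ strictly between $i$ and $j$. We define
	\[
		w(i,j)=\operatorname{price}(j)+2(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_4)+R^3[\sigma_2=s]+R^3[\sigma_3=s],
	\]
	where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

	The prices cancel in~\eqref{eq:monge}. The remaining terms are a nonnegative combination of functions $[\,i<u\text{ and }v<j\,]$ with $u\le v$. Each such function contributes $[a<u\le b]\cdot[c\le v<d]$ to the right side of~\eqref{eq:monge} minus the left side. Thus the graph is Monge, and the term $2\sigma_2\sigma_3$ shows that~\eqref{eq:monge} has slack at least
	\begin{equation}\label{eq:slack}
		2\,\bigl|B_2\cap(a,b]\bigr|\cdot\bigl|B_3\cap[c,d)\bigr|.
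	\end{equation}

	Fix $e\in\{1,\dots,s-1\}$ and let $k=2(s-e)+3$. Along any path, the products of the $\sigma_g$ contribute between $0$ and $6s^2$ in total, and each price in $B_2\cup B_3$ is within $s^2$ of $R^2$. A $k$-link path with exactly one vertex in each of $B_2$ and $B_3$ has weight at most $2R^2+Rs(s+1)+7s^2$. This is less than $R^3$ and less than $3(R^2-s^2)$, so every minimum-weight path is of this kind.

	Such a path has $2(s-e)$ vertices in $B_1\cup B_4$. The cheapest choice consists of the first $s-e$ vertices of $B_1$ and the last $s-e$ vertices of $B_4$. Any other choice costs at least $R>8s^2$ more, which the other terms cannot compensate. If $x$ and $y$ are the ranks of the vertices in $B_2$ and $B_3$, the weight of the path is a constant depending on $e$ plus
	\[
		2ex+2(s-1-x)y+2(s-1-y)e+x^2+y^2-2(s-1)y=(y-x-e)^2-e^2+2(s-1)e.
	\]
	Hence every link from rank $x$ in $B_2$ to rank $y=x+e$ in $B_3$ is on a minimum-weight $k$-link path. As $e$ varies, this covers all $\binom s2$ pairs $x<y$.

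	Decreasing the weight of such a link can violate~\eqref{eq:monge} only if the link is $(b,c)$ or $(a,d)$. In the first case $b\in B_2$ and $c\in B_3$. In the second case $a+1\in B_2$ and $d-1\in B_3$, because $x\le s-2$ and $y\ge1$. In both cases~\eqref{eq:slack} is at least $2$. All these links are therefore critical, and Lemma~\ref{le:critical} applies.
\end{proof}

\section{Discussion}
\label{sec:discussion}
A single value $\opt(X,k)$ can be found in near-linear time, but the whole curve behaves differently. For points of polylogarithmic crowding, Theorems~\ref{thm:kmeans} and~\ref{thm:unweighted} place its complexity at $n^{3/2\pm o(1)}$, assuming the $(\min,+)$-convolution hypothesis. For weighted points on the real RAM, the same hypothesis gives $n^{2-o(1)}$. For Monge graphs given by queries no hypothesis is needed: the complexity is $\Theta(n^2)$ in general, and it is between $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$ when $\beta\ge2$ is a constant.

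The algorithm uses nothing beyond matrix searching, and the $k$-means cost enters only through Lemma~\ref{le:balanced}. It thus applies to any other problem on Monge graphs for which the size of the optimal pieces can be bounded.

The main remaining question concerns unweighted points with arbitrary crowding. Can the all-$k$ problem be solved for them in $O(n^{2-\delta})$ time? By Theorem~\ref{thm:querygeneral}, such an algorithm would have to use more about the costs than inequality~\eqref{eq:monge}. One can ask the same for weighted points whose coordinates and weights are polynomially bounded integers, a case that Theorem~\ref{thm:weighted} does not cover. A smaller question is whether the logarithmic factor in Theorem~\ref{thm:monge}, which comes from rebuilding the groups in every stage, can be removed.

\end{document}
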